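# Tight bounds and kernels for upward planarity and st-planar completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test upward planarity of an $n$-vertex digraph with $\sigma$ sources in time $2^{O(\sqrt\sigma)}+\sigma^{O(1)}n$, and we give a kernel of size polynomial in $\sigma$. We also decide whether $k$ new edges can make a biconnected digraph $st$-planar in time $2^{O(k/\log k)}+O(n)$, using a kernel with $O(k)$ vertices. Both exponents are optimal under the Exponential Time Hypothesis (ETH).

## 1. Results

A digraph is *upward planar* if it has a planar drawing in which every edge rises monotonically. An *$st$-planar graph* is a plane acyclic digraph with one source and one sink, both on the outer face. The upward planar digraphs are exactly the spanning subgraphs of $st$-planar graphs [6].

Testing upward planarity is NP-complete [10], but takes linear time when there is one source [3]. For $\sigma$ sources, the best previous bound is $O(\sigma\,1.45^\sigma n^2\log^3n)$, due to Chaplick et al. [5]. Their $n^{O(\mathrm{tw})}$ algorithm, which is optimal in terms of treewidth [13], also gives the bound $2^{O(\sqrt n\log n)}$. To our knowledge, neither a subexponential algorithm nor a polynomial kernel in $\sigma$ was known.

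**Theorem 1.** For upward planarity testing, the following hold.

- (a) It can be solved in time $2^{O(\sqrt\sigma)}+\sigma^{O(1)}n$, and hence in time $2^{O(\sqrt n)}$.
- (b) It has a kernel of size $\sigma^{O(1)}$.
- (c) Under ETH it cannot be solved in time $2^{o(\sqrt n)}$, nor in time $2^{o(\sqrt\sigma)}n^{O(1)}$.

The problem *$st$-Planar Edge Completion* asks whether a biconnected digraph can be made $st$-planar by adding at most $k$ edges. Khazaliya et al. [14] solved it in time $2^{O(k^2)}n^2$. They asked whether it has a polynomial kernel, whether the dependence on $n$ can be linear, and whether the dependence on $k$ can be improved. We settle all three questions.

**Theorem 2.** For $st$-Planar Edge Completion, the following hold.

- (a) It has a kernel with $O(k)$ vertices, computable in time $O(n)$.
- (b) It can be solved in time $2^{O(k/\log k)}+O(n)$.
- (c) Under ETH it cannot be solved in time $2^{o(k/\log k)}n^{O(1)}$.

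The difficulty in Theorem 1 is that the number of sinks is unbounded. The key step, Lemma 4, uses a conservation law to show that the constraints created by sinks and source-free subgraphs contain few independent cycles. They can therefore be compressed into a planar system of size $O(\sigma)$.

## 2. Preliminaries

We may assume that inputs are simple, planar and acyclic. Parallel edges may appear in intermediate steps. Connectivity refers to the underlying undirected graph. A *switch* is a source or a sink.

**Angles.** An angle of a plane digraph is *flat* if one of its edges enters its vertex and the other leaves it. Otherwise it is a *switch angle*. In an upward drawing, each switch has one *large* angle, lying below a source or above a sink. All other switch angles are *small*. Label large, flat and small angles by $\lambda=1,0,-1$.

**Fact 1** ([2, 7]). A labelling of the angles of a connected plane digraph by $\{-1,0,1\}$ comes from an upward drawing if and only if:

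- (A1) exactly the flat angles have label $0$;
- (A2) $\sum(\lambda+1)=2$ around every vertex;
- (A3) $\sum\lambda=-2$ in every inner face, and $\sum\lambda=2$ in the outer face.

A *lens* is a cycle formed by two directed paths with the same start and the same end. We use three standard properties of upward drawings.

- An inner face without large angles is bounded by a lens.
- An inner face bounded by a lens can be filled with any $st$-planar graph having that outer cycle.
- An edge $uv$ can be replaced by any $st$-planar graph with source $u$ and sink $v$.

To *stellate* a lens with sink $b$, add a vertex $c$ inside it, the edge $cb$, and edges to $c$ from all other vertices of the lens.

**Expansion.** A digraph is *expanded* if every vertex has indegree at most one or outdegree at most one. We can achieve this by splitting each non-switch into an edge whose tail receives the incoming edges and whose head receives the outgoing edges. Such splits preserve upward planarity, biconnectivity and the switches [3, 5].

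The *key edge* of a non-switch in an expanded digraph is its outgoing edge if that is unique, and otherwise its unique incoming edge. Every non-switch has exactly two flat angles in every embedding. So (A2) just asks for one large angle at each switch and none elsewhere.

**SPQR-trees.** The SPQR-tree of a biconnected graph is computable in linear time [11]. Its nodes have *skeletons*, which are cycles (S), bundles of parallel edges (P), or triconnected graphs (R). These are glued along *virtual edges*. Embeddings of the graph on the sphere correspond to independent choices of embeddings of the skeletons.

Euler's formula gives the following.

**Fact 2.** Let $Y$ be a nonempty vertex set in a planar graph, and take any family of disjoint connected sets outside $Y$. At most $2|Y|$ of these sets have three or more neighbours in $Y$. The others have $O(|Y|)$ distinct neighbourhoods in $Y$.

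## 3. Testing upward planarity

We use the SPQR-tree approach of [5, 7]. There are at most $\sigma$ components, and they can be treated separately. So let $G$ be connected and expanded. We reject if the expanded graph is not planar.

### 3.1 Reduction to blocks

Root the block tree at a source $s$. For a block $B$, let $z_B$ be its vertex closest to $s$. Call $B$ *strict* if $z_B$ is a non-switch whose key edge lies in the parent block. A reduction similar to the next lemma appears in [5].

**Lemma 1.** $G$ is upward planar if and only if, for some source $s$, every block $B$ has an upward drawing with $z_B$ on the outer face, where this outer angle is large if $B$ is strict.

*Proof.* Given a drawing of $G$, let $s$ be a lowest vertex. If $z_B\ne s$, the component of $G-z_B$ containing $s$ lies in the outer face of $B$. If $B$ is strict, the key edge lies both in that face and in the large angle of $B$ at $z_B$.

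Conversely, attach the blocks from the root down. Gluing an outer angle $\beta$ of $B$ into an angle $\alpha$ at $z_B$ replaces them by two new angles. Conditions (A2) and (A3) are preserved if the new labels sum to $\lambda(\alpha)+\lambda(\beta)-2$. This is compatible with (A1) in each of these cases:

- Both angles are large. Use the labels $(0,0)$ or $(1,-1)$.
- One is large and the other is flat. Use $(0,-1)$.
- $\alpha$ is large, $\beta$ is small, and all their edges have the same direction at $z_B$. Use $(-1,-1)$.

For a strict block, $\beta$ is large, and we take any flat or large $\alpha$. The non-strict blocks at a vertex are attached one at a time, with the block containing the key edge, if any, last. Before each attachment the vertex is a switch, and we take its large angle as $\alpha$. One of the three cases applies. ∎

Gluing two digraphs at a vertex lowers their total number of sources by at most one. Hence $\sum_B(\sigma(B)-1)\le\sigma-1$. Every block therefore has at most $\sigma$ sources, and fewer than $\sigma$ blocks have more than one.

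Single-edge blocks are trivial. Until Section 3.6, $G$ denotes one biconnected block and $z$ its root. Switches and key edges refer to this block.

### 3.2 Charges and states

A *peak* is an angle between two incoming edges. Give every switch a *token* of value $-1$, which marks its large angle. Give $z$ an additional token of value $+2$, which marks the outer face. For a strict block, fuse the two tokens at $z$ into one of value $+1$. Write $\operatorname{val}(P)$ for the total value of a set $P$ of tokens.

Each token must be placed in an angle at its vertex. The *charge* of a face is its number of peaks plus the value of its tokens.

A face with $j$ peaks has $2j$ switch angles. If $L$ of them are large, its labels sum to $2L-2j$. By Fact 1, **the required drawing exists if and only if some embedding on the sphere and some token placement give every face charge 1.**

Root the SPQR-tree at an edge incident with $z$, with single edges as leaves. Each non-root node represents a subgraph $H$ attached to the rest of $G$ at two *poles*. Its other vertices are *interior*, and $z$ is never interior. Let $\sigma_H$ be the number of interior sources. We call $H$ *source-free* if $\sigma_H=0$. We say that $H$ *owns* a pole if that pole has exactly one outgoing edge in $G$ and this edge lies in $H$.

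Embed $H$ together with a *reference edge* joining its poles. The faces at this edge are the *left* and *right* faces, and all others are *closed*. A *configuration* is such an embedding together with a placement of all interior tokens and of a set $P$ of pole tokens. The tokens of $P$ must lie in closed faces, and each closed face must have charge 1.

The *state* of the configuration is $(\ell,r,P)$. Here $\ell$ is the sum of:

- the number of peaks and the token values at interior vertices in the left face;
- the number of owned poles at which the edge of $H$ on the left face is incoming.

The second term counts angles that must become peaks in $G$. Define $r$ in the same way for the right face. The *table* of $H$ is its set of states.

**Lemma 2 (conservation).** Let $c_H\in\{-1,0,1\}$ be one minus the number of poles that have an incoming edge in $H$ and are not owned by $H$. Every state satisfies
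$$\ell+r=c_H+\operatorname{val}(P),\qquad -\sigma_H\le \ell,r\le\sigma_H+3 .$$

*Proof.* Let $H$ have $n_H$ vertices and $m_H$ edges. Add $\ell+r$ to the charges of the $m_H-n_H+1$ closed faces, and count this sum by vertices.

Every interior vertex contributes its indegree minus one, including its token. Suppose a pole has $d$ incoming edges in $H$. Apart from tokens, it contributes $d$ if it is owned or $d=0$, and $d-1$ otherwise. The total is
$$m_H-(n_H-2)-(1-c_H)+\operatorname{val}(P),$$
which gives the equation.

The token of an interior sink sits in a peak and is cancelled by it. So $\ell,r\ge-\sigma_H$. The upper bound follows from $\operatorname{val}(P)\le2$. ∎

From now on we consider only states that satisfy Lemma 2. There are $O(\sigma_H+1)$ of them. In particular, source-free subgraphs have $O(1)$ possible tables.

### 3.3 The network of a node

Fix a node with subgraph $H$, an embedding of its skeleton including the reference edge, and a target state $(\ell,r,P)$. We build a *network* whose links are to be labelled. A link at a face carries an integer. A link at a vertex carries a set of that vertex's tokens. There are four kinds of nodes.

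- **Edge nodes.** Each skeleton edge is linked to its two faces and to those ends that have tokens. A child chooses a state from its table, sends the two integers to the faces, and takes the indicated tokens. The reference edge sends $1-\ell$ and $1-r$, and takes the pole tokens outside $P$.
- **Angle nodes.** There is one for each skeleton angle at a vertex with tokens, except for the angles next to the reference edge. It takes any set of tokens from its vertex. It sends their value to its face, plus 1 if the vertex is a sink.
- **Vertex nodes.** Each token of the vertex must be taken exactly once.
- **Face nodes.** A face $f$ must receive a total of $1-p_f$.

The constant $p_f\ge0$ counts the peaks at skeleton vertices that are not otherwise accounted for. An angle between two children is counted if its vertex has outdegree one and neither child owns it. An angle between a child and the reference edge is counted if $H$ owns the pole and that child does not.

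By construction, the network has a solution exactly when $H$ has a configuration with this skeleton embedding and target state. The network is planar, since it can be drawn over the skeleton. Lemma 2 gives the following property.

> (C) Every edge node and angle node sends, in total, a constant plus the value of the tokens it takes.

### 3.4 P-nodes

**Lemma 3.** A P-node can be reduced in linear time to $O(\sigma)$ children, using only the tables of its source-free children. Its table can then be computed from those of its children in time $\sigma^{O(1)}$.

*Proof.* Call a child *plain* if it contains no key edge of a pole. In a configuration, call it *ordinary* if it is plain and takes no pole token. At most three children are not ordinary.

Let $q$ be the number of poles of outdegree at most one. An ordinary child has $\ell+r=1-q$. A face between two ordinary children has $q$ peaks at the poles. If it contains no pole token, it has charge 1 exactly when the two children have the same state. In particular, an ordinary child can be duplicated.

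An ordinary child that is neither first nor last can also be deleted, because the merged face has charge $2-(1-q)-q=1$. So it suffices to keep five plain source-free children with each table. This leaves $O(\sigma)$ children.

The non-ordinary children and the pole tokens divide the ordinary children into at most seven runs, each with a common state. Shortening each run to one child leaves at most ten children. Enumerate all such short sequences, with their states and token placements. Accept a sequence if its face equations hold and every omitted child is plain and can take the state of some ordinary child in the sequence. ∎

### 3.5 S-nodes and R-nodes

These nodes have at most two skeleton embeddings. Fix one. Call the reference edge and the children with interior sources the *inputs* of the network. Let $h=O(\sigma)$ be the number of inputs plus the number of sources in the skeleton.

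**Lemma 4 (compression).** Suppose the tables of the source-free children are known. In time linear in the skeleton, we can either conclude that the network has no solution, or construct a planar network with $O(h)$ nodes in which exactly the same input states extend to solutions.

The new network consists of the inputs, face nodes, vertex nodes, and nodes of degree at most four with $O(1)$ allowed tuples of labels. On each link of a node of the last kind, the integer labels lie in an interval of length $O(1)$.

*Proof.* **Step 1: classify the source-free children.** All their states have $\ell,r\ge0$.

Suppose such a child has $c_H\le0$ and lacks the state $(0,0,\emptyset)$. By Lemma 2, it must take the unique positive token. If there are two such children, there is no solution.

Call an edge node *special* if it is an input, a child of the kind just described, or consecutive with the reference edge on a face. Call the vertex nodes of sources and poles *hubs*. Let $X$ consist of the special edges and the hubs. Then $|X|=O(h)$, and every vertex node outside $X$ is a sink with a single token.

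Consider a non-special child with $c_H\le0$. It has $c_H=0$ and the state $(0,0,\emptyset)$. Suppose a solution gives it the state $(\ell,r,P)$. We cannot have $\operatorname{val}(P)=2$, since the closed face containing the positive token would then have charge at least two.

Hence $\ell+r=\operatorname{val}(P)\le1$, and we may assume $r=0$. Move the tokens of $P$ to the angle nodes at the child's ends in its left face, and give the child the state $(0,0,\emptyset)$. This is still a solution. We therefore delete all these children from the network.

The remaining non-special children have $c_H=1$. Call them *hats*. By the definition of $c_H$, no end of a hat is a sink.

**Step 2: there are few cycles.** Form a multigraph $\Gamma$ on the faces and the non-hub sinks. Each hat joins its two faces. Each angle at a non-hub sink joins the sink to its face. The network minus $X$ is a subdivision of $\Gamma$ with some pendant nodes.

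The *excess* of a graph is its number of edges minus its number of vertices. Let $K$ be the union of those components of $\Gamma$ that have positive excess or contain a face of a special edge. In a solution, add up what the faces of $K$ receive.

- Each face receives at most 1.
- A non-hub sink of degree $d$ supplies at least $d-1$ through its angles.
- A hat supplies 1 plus the value of the hub tokens it takes.
- An angle at a hub supplies at least the value of its tokens.
- A special edge supplies at least $-3$ to its two faces together.

Each hub has at most one negative token. Therefore
$$\#\text{faces}(K)\ \ge\ |E(K)|-\#\text{sinks}(K)-3|X| ,$$
so $K$ has excess at most $3|X|$. At most $2|X|$ of its components have nonpositive excess, and each has excess at least $-1$. Thus **the positive excesses of the components of $\Gamma$ sum to at most $5|X|$.** If this inequality fails, no choice of input states has a solution.

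**Step 3: decompose.** We use the marking technique for protrusion decompositions; see [15].

Consider the components of the network minus $X$ that have positive excess, are adjacent to a special edge, or are adjacent to at least three hubs. By Step 2 and Fact 2, there are $O(h)$ of them, and a rooted spanning forest of their union omits $O(h)$ links. Mark the ends of the omitted links and all forest nodes adjacent to special edges.

Process the forest from the leaves up. Mark a node if it and the descendants it reaches through unmarked nodes are together adjacent to at least three hubs. The sets that cause new marks are disjoint and connected, so there are $O(h)$ of them. Finally, close the marked set under lowest common ancestors, which at most doubles its size.

Delete $X$ and the marked nodes from the network, and call the remaining components *chunks*. A chunk has at most one cycle, at most two links to marked nodes, and at most two adjacent hubs. It has no other neighbours.

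**Step 4: contract.** Replace each chunk by a single node. Its allowed tuples record the labels on its links to marked nodes and the tokens it takes from each hub.

These tuples can be computed in linear time by dynamic programming on a tree, after guessing the label of one link on the cycle, if there is one. Indeed, all integer labels at the chunk lie in $[-1,3]$. At most four are negative: one for each adjacent hub and one for each link to a marked node. Since face targets are at most 1, only $O(1)$ partial sums matter.

Only $O(h)$ chunks have two links to marked nodes, because each contains the forest parent of a marked node. Only $O(h)$ have at least three neighbours, by Fact 2. Only $O(h)$ are adjacent to a marked edge node or angle node, because those nodes have degree at most four.

Every other chunk has at most two neighbours. These are face or vertex nodes, and at most one is a face. Merge all such chunks with the same neighbourhood, adding their integer labels and taking disjoint unions of their token sets. By Fact 2 this leaves $O(h)$ nodes.

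Summing (C) over a merged group shows that the amount it sends to its neighbouring face is a constant plus the value of the tokens it takes from its neighbours. So it has $O(1)$ allowed tuples, with integer labels in an interval of length $O(1)$. Each merge takes constant time. The result is a minor of the original network, and hence planar. ∎

The negative labels in any solution have total absolute value $O(\sigma)$, and all face targets are at most 1. We may therefore discard tuples with entries beyond $O(\sigma)$, and reject if some $p_f$ is that large. The compressed network then has $\sigma^{O(1)}$ bits.

**Lemma 5.** Given the target state and the tables of the input children, the compressed network can be solved in time $2^{O(\sqrt\sigma)}$. If $h=O(1)$, it can be solved in time $\sigma^{O(1)}$.

*Proof.* The second claim follows by exhaustive search.

For the first, let $w_e$ be the size of the range of labels on a link $e$. It is $O(\sigma_H+1)$ at an input child $H$, and $O(1)$ elsewhere. For a node $x$, put $w_x=2+\sum_{e\ni x}w_e$. Then $\sum_xw_x=O(\sigma)$. Give $x$ the cost $\gamma(x)=\log w_x$, so that $\sum_x\gamma(x)^2=O(\sigma)$.

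We use the following separator theorem [1, 9]. In a planar graph with nonnegative vertex weights and costs $\gamma$, one can find in polynomial time a set of cost $O\big(\sqrt{\sum\gamma(x)^2}\big)$ whose removal leaves components with at most two thirds of the total weight.

Apply it recursively with weights $\gamma(x)^2$. The bounds on the separator costs decrease geometrically. We obtain a tree decomposition in which every bag has cost $O(\sqrt\sigma)$.

Run dynamic programming over this decomposition. For each node $x$ in a bag, summarize the labels on its links processed so far. Store their sum at a face node, their disjoint union at a vertex node, and their tuple at any other node. There are $w_x^{O(1)}$ summaries for $x$, so each bag has $2^{O(\sqrt\sigma)}$ records. ∎

### 3.6 Proof of Theorem 1(a) and (b)

Call a node of the SPQR-tree *major* if its skeleton has a non-pole source or at least two of its children have interior sources. There are at most $2\sigma$ major nodes. All other nodes have $h=O(1)$.

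First compute the tables of all source-free nodes from the leaves up, using Lemmas 3–5. A single edge has the table $\{(0,0,\emptyset)\}$.

The remaining non-major nodes form $O(\sigma)$ paths. Each such node has exactly one child with interior sources. Fixing that child's state in all possible ways, compute the relation between its state and the state of the node. This is an $O(\sigma)\times O(\sigma)$ Boolean matrix. Multiply these matrices along each path.

Finally, reduce each major node by Lemma 3 or Lemma 4. In time $\sigma^{O(1)}n$, we have described the block by $\sigma^{O(1)}$ bits.

This description can be evaluated from the leaves up in time $2^{O(\sqrt\sigma)}$. At the root edge, try all placements of the remaining pole tokens and check the last two faces.

Now return to the whole graph. For each of the $\sigma$ choices of $s$ in Lemma 1, evaluate the single-source blocks immediately, in total time $O(n)$. Keep the descriptions of the fewer than $\sigma$ other blocks. Evaluating these proves (a).

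Together, the retained descriptions have $\sigma^{O(1)}$ bits. Deciding whether they evaluate to yes is in NP: guess $s$, the states and the network labels. Upward planarity is NP-complete [10], so a polynomial-time reduction turns them into an equivalent digraph of size $\sigma^{O(1)}$. This proves (b). ∎

## 4. Completion to an st-planar graph

Let $G$ be biconnected with $p$ switches. A *matching* means a set of vertex-disjoint new edges, each directed from a sink of $G$ to a source of $G$.

**Lemma 6.** Suppose $G$ is upward planar. Let $\mu$ be the maximum size of a matching $M$ such that $G+M$ is upward planar. A minimum completion of $G$ has $p-2-\mu$ edges.

*Proof.* Take a completion with source $s$ and sink $t$. Choose an added incoming edge for every other source of $G$, and an added outgoing edge for every other sink. The edges chosen twice form a matching, so at least $p-2-\mu$ edges were added.

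Conversely, draw an optimal $G+M$ upward with distinct vertex heights. Temporarily enclose it between two rising curves from its lowest vertex to its highest vertex. From each source other than the lowest vertex, descend until meeting an edge or a curve, and follow it down to its tail. This traces a new incoming edge without crossings. Treat sinks symmetrically. The total number of added edges is at most $\mu+(p-2\mu-2)$. ∎

### 4.1 Proof of Theorem 2(a)

Reject if $p>2k+2$. Call two digraphs with the same switches *equivalent* if the same matchings can be added to them to give upward planar graphs. By Lemma 6, it suffices to construct an equivalent biconnected digraph of size $O(p)$.

Expand $G$, which preserves equivalence, and reject if it is no longer planar. Use the unrooted SPQR-tree, now with real edges stored in the skeletons. For each switch, mark one node whose skeleton contains it.

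**Step 1: remove unmarked branches.** An unmarked leaf represents a subgraph with no interior switch. This subgraph is $st$-planar, with its poles as source and sink. Replacing it by an edge preserves equivalence.

Repeat until all leaves are marked. Keep at most two real edges in each P-skeleton. The tree now consists of $O(p)$ nodes and $O(p)$ paths of unmarked degree-two nodes. Since P-nodes are never adjacent, we may take these paths to begin and end at non-P-nodes.

**Step 2: shorten the paths.** The *word* of a face lists, in cyclic order, the direction of each boundary edge and the name of each switch passed. Consecutive equal direction symbols are merged. A face is *trivial* if it has exactly two switch angles. The *trace* of an embedding is its multiset of face words, with repeated words of trivial faces kept only once.

Expanded digraphs with the same set of traces are equivalent. Indeed, by Fact 1, testing $G+M$ amounts to choosing an embedding of $G$, drawing $M$ as noncrossing chords in its faces, and choosing the remaining large angles and the outer face so that (A3) holds. This depends only on the face words. A trivial face cannot contain a chord, since that would close a directed cycle. It has large angles only if it is the outer face. So its multiplicity is irrelevant.

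Gluing the skeletons along one of our paths gives a *ring*. By this we mean a biconnected planar graph with two virtual edges $e,e'$ such that:

- the real edges form an expanded acyclic digraph, in which every vertex other than the ends of $e,e'$ has an incoming and an outgoing edge;
- neither virtual edge has a parallel edge, and deleting the two ends of either leaves the ring connected.

The second condition forces the part of $G$ beyond each virtual edge to lie in a single face of the rest. Thus the embeddings of $G$ are obtained by gluing embeddings of the ring and of the two outside parts.

Define traces of a ring in the same way, recording the virtual edges and their ends by name. Faces with a virtual edge are always retained. The *type* of a ring consists of its set of traces and the following data about the four ends: which of them coincide, their indegrees and outdegrees capped at two, and their reachability relation.

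There are finitely many types. If the ring has $F$ faces, Euler's formula bounds the number of switch angles between real edges by $2F+4$. At most four faces contain a virtual edge, and every other face has at least two switch angles. So all words have bounded length, and only boundedly many faces are nontrivial.

Replacing a ring by another of the same type keeps $G$ biconnected, planar, acyclic and expanded. It also preserves the switches and the set of traces of $G$, because face words glue along virtual edges.

The type of a path can be computed in linear time by gluing traces one skeleton at a time, as each skeleton on it has $O(1)$ embeddings. Replace the path by a smallest ring of that type. Exhaustive search finds one in constant time, since there are finitely many types.

Delete parallel edges. If only two vertices remain, the answer is yes. Otherwise the new SPQR-tree has $O(p)$ nodes.

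**Step 3: shrink the skeletons.** Fix an embedding. Call a face *loose* if it is trivial, has at most one switch, and is a face of an R-skeleton containing no virtual edge. Call all other faces *firm*. A loose face is a face in every embedding. In every upward drawing of any $G+M$, it is an inner face with no chord and no large angle.

If face $f$ has $2j_f$ switch angles, Euler's formula gives
$$\sum_f(j_f-1)=p-2. \tag{1}$$
So $O(p)$ faces are nontrivial. Only $O(p)$ faces pass through virtual edges.

In a triconnected plane graph with $j$ distinguished vertices, $O(j)$ faces contain two or more of them. This follows from planarity, because two vertices share at most two faces. There are $O(p)$ incidences between switches and skeletons. Hence there are $O(p)$ firm faces, and by (1) they have $O(p)$ switch angles.

Let $W$ consist of the vertices of these angles and all vertices of degree at least three that lie on two or more firm faces. A vertex of the latter kind is an end of a virtual edge or belongs to a single R-skeleton. The dual of the preceding bound, applied to each R-skeleton, gives $|W|=O(p)$.

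By planarity there are $O(p)$ incidences between $W$ and firm faces. So the union of the firm face boundaries consists of $O(p)$ internally disjoint directed paths with ends in $W$. Reject if it misses a switch, because that switch has no possible large angle.

We extend this union as follows. Whenever one of its vertices lacks an outgoing edge but has one in $G$, follow outgoing edges until reaching the current subgraph, and add that path. Do the same for incoming edges. Only vertices of $W$ start such paths. The result $G_0$ has the same switches as $G$ and is a subdivision of a digraph of size $O(p)$.

Every face of $G_0$ that is not firm is a union of loose faces. Call it a *region*. The regions and their boundaries are the same in every embedding of $G$.

In an upward drawing of $G$, a region is an inner face of $G_0$. It has no large angle, because $G_0$ has no new switches. It is therefore bounded by a lens. Reject if this fails. The part of $G$ in each region is then $st$-planar, as it has no interior switch.

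Replace each of the $O(p)$ paths forming $G_0$ by a directed path of length exactly two, and stellate every region. The resulting digraph $G'$ is biconnected, has size $O(p)$, and has the same switches as $G$.

Each new triangle $cxy$, where $c$ is a stellation vertex, is a face in every embedding of $G'$. To see this, note that one of $x,y$ is the middle vertex of a path. In the constructed embedding, the only faces containing both $x$ and $y$ are therefore the two faces at the edge $xy$. So $G'-\{x,y\}$ is connected. It stays connected after deleting $c$, whose remaining neighbours lie on a path. Thus the triangle is nonseparating, and it bounds a face in every embedding.

The triangle contains at most one switch. So in an upward drawing of $G'+M$ it is an inner face without a chord. Consequently, an upward drawing of either $G+M$ or $G'+M$ gives one of $G_0+M$ in which every region is an inner face. The regions can then be refilled in either way. Hence $G$ and $G'$ are equivalent.

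All three steps take linear time. ∎

### 4.2 Proof of Theorem 2(b)

It suffices to solve $N$-vertex instances in time $2^{O(N/\log N)}$. We use the idea of counting small components up to isomorphism from [4].

Guess $s,t$ and add the edge $st$ for free. We seek a smallest planar acyclic spanning supergraph in which every vertex except $s$ has an incoming edge and every vertex except $t$ has an outgoing edge.

Triangulate the underlying graph of an optimal solution. By [17], a planar graph with $O(N)$ vertices has a set of $O(N^{2/3})$ vertices whose removal leaves components of size at most $N^{2/3}$. Apply this to the dual. Let $K$ be the union of the boundaries of the removed triangles and of one triangle at each of $s,t$.

Then $B=V(K)$ has size $O(N^{2/3})$. Push solution edges lying on $K$ into an adjacent face. Each face of $K$ now contains $O(N^{2/3})$ solution edges.

Guess the following, in $2^{O(N^{2/3}\log N)}$ ways:

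- the set $B$ and the plane graph $K$, including the nesting of its components;
- the restriction to $B$ of a topological order of the solution;
- for each vertex of $B$, the faces supplying its required incoming and outgoing edges.

A *$B$-bridge* of $G+st$ is an edge within $B$, or a component outside $B$ together with its edges to $B$. Each $B$-bridge lies in one face of $K$.

For a face and a set of $B$-bridges of total size $O(N^{2/3})$, consider the local problem of adding as few edges as possible so that:

- everything can be drawn in that face;
- the result has a topological order consistent with the order on $B$;
- every vertex of these bridges outside $B$ has an incoming and an outgoing edge;
- the face supplies the edges assigned to it at vertices of $B$.

Exhaustive search over edges and embeddings solves this in time $2^{O(N^{2/3}\log N)}$. Local solutions combine into a global one. In particular, their union is acyclic, since every local path between vertices of $B$ goes forward in the guessed order.

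It remains to distribute the bridges among the faces. Bridges that are isomorphic with $B$ fixed pointwise are interchangeable. We process the faces by dynamic programming, recording how many bridges of each isomorphism class have been used.

For a small constant $\varepsilon>0$, there are $O(N/\log N)$ bridges with more than $\varepsilon\log N$ edges. By Fact 2, $O(N^{2/3})$ bridges have three or more attachments, and the others have $O(N^{2/3})$ different attachment sets. There are $2^{O(j)}$ connected planar digraphs with $j$ edges and at most two labelled vertices. For small enough $\varepsilon$, the small bridges with at most two attachments therefore form $O(N^{5/6})$ classes.

The number of records is at most $2^{O(N/\log N)}N^{O(N^{5/6})}=2^{O(N/\log N)}$. Trying all pairs of records at each face stays within this bound. ∎

## 5. Lower bounds

Write $L$ for the label $+1$ and $S$ for the label $-1$. The following gadgets generalize the tendrils of [10].

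**Lemma 7.** Given two words over $\{L,S\}$ of even lengths whose labels together sum to zero, we can construct in polynomial time a triconnected upward plane digraph of linear size with these properties:

- Its outer cycle consists of two *walls* between a source $u$ and a nonadjacent sink $v$. Both have large outer angles.
- The outer switch angles along the walls spell the two words.
- Every inner face is a triangle containing at most one switch.

*Proof.* Start with a cycle having the prescribed switch angles, and subdivide every edge. Give the inner angles the negatives of the outer labels. Fact 1 holds.

If an inner face has a large angle, (A3) implies that it has consecutive switch angles $S,S,L$. As in [2], join the first and third, here by a directed path of length two, oriented so that the third vertex ceases to be a switch. This preserves (A1)–(A3).

Repeat until no inner angle is large, and stellate every inner face. The result is a simple triangulated disc whose outer cycle has no chord, so it is triconnected. ∎

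Suppose such a gadget is attached to a larger biconnected digraph only at $u$ and $v$. Its triangles are faces in every embedding. In an upward drawing they are inner faces without large angles. The wall labels are therefore forced, and the gadget can only be flipped.

### 5.1 Proof of Theorem 1(c)

We follow the orientation reductions of [8, 10, 13], keeping the total weight quadratic. An orientation of a weighted graph is *balanced* if incoming and outgoing weights agree at every vertex.

Under ETH, Not-All-Equal 3-SAT with $m$ clauses has no $2^{o(m)}$ algorithm, by sparsification [12] and the standard linear reduction. Add the complement of every clause, so that $x$ and $\bar x$ have the same number $d_x$ of occurrences.

Create a vertex for every literal and clause, and one extra vertex $o$. Join each clause to its three literals and to $o$ by edges of weight 2. Join $x$ to $\bar x$ by an edge of weight $2d_x$.

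Balance at $x$ and $\bar x$ forces all occurrence edges of $x$ to point one way and those of $\bar x$ the other way. A clause can be balanced exactly when its three literal edges do not all agree. Balance at $o$ follows from balance everywhere else. So a balanced orientation exists exactly when the formula is satisfiable.

Draw this graph with $O(m^2)$ crossings, none on the edges $x\bar x$. At each crossing, replace a short part of one edge by two parallel edges of weight 1, and turn both resulting crossings into vertices. Such a vertex has weights $2,2,1,1$, so balance forces each pair of equal weights to pass through it.

Subdivide edges to make the graph simple, and triangulate it with edges of weight zero. Let $Q$ be the dual. It is triconnected, and its size and total weight are $O(m^2)$. Orient $Q$ as an $st$-planar graph. Replace each edge of weight $w>0$ by the gadget with walls $L^{10w}$ and $S^{10w}$. The result has $O(m^2)$ vertices.

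The flips of the gadgets correspond to orientations of the weighted graph. In a face of $Q$, the walls contribute ten times the imbalance at the corresponding vertex. The two switch angles at vertices of $Q$ contribute between $-2$ and $2$. So (A3) forces balance. Conversely, given a balanced orientation, the labels of $Q$ and of the gadgets satisfy Fact 1.

A $2^{o(\sqrt n)}$ algorithm would therefore contradict ETH. Since $\sigma\le n$, the second bound follows too. ∎

### 5.2 Proof of Theorem 2(c)

The order of parallel gadgets will encode a Hamiltonian path. Matching the switches of two facing walls will test for an arc.

**Codes.** For $b\in\{0,1\}^q$, define the following sequence over $\{0,1,2\}$, where exponents denote repetition:
$$w(b)=\Big(\prod_{i=1}^q0^3\,1^{1+b_i}\,2^3\,1^{2-b_i}\Big)0^3 .$$

**Lemma 8.** Allow deletions of adjacent pairs $(x,x-1)$ from $w(b)$, and of adjacent pairs $(x-1,x)$ from $w(b')$. The two sequences can be made equal if and only if $b\le b'$ coordinatewise.

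*Proof.* As long as the runs of 0s and 2s are nonempty, each deletion from $w(b)$ uses a 1 from a run that follows a run of 2s. Each run of 0s or 2s is adjacent to at most one such run, which has length at most two. So the runs of 0s and 2s never vanish, and the $i$-th run of 2s remains preceded by exactly $1+b_i$ ones.

Symmetrically, these runs never vanish in $w(b')$, where the $i$-th run of 2s is preceded by at most $1+b_i'$ ones. Equality therefore implies $b\le b'$.

Conversely, whenever $b_i=0$ and $b_i'=1$, delete one pair $21$ from the $i$-th block of $w(b)$ and one pair $12$ from that of $w(b')$. ∎

These cancellation rules are those of Lambek's free pregroups [16].

**Walls.** A sequence $x_1,\dots,x_r$ with $x_1=x_r=0$ and steps in $\{-1,0,1\}$ defines the word
$$L\,S^{x_1+1-x_2}\,L\,S^{x_2+1-x_3}\cdots L\,S .$$
Its labels sum to zero, and the labels before its $i$-th $L$ sum to $x_i$.

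All our gadgets will share a source pole $s$ and a sink pole $t$. An *exit wall* with code $b$ spells the word of $w(b)$ from $s$ to $t$. An *entry wall* with code $b'$ spells the word of the reverse of $w(b')$ from $t$ to $s$.

On an exit wall, the even entries are sinks and the odd entries are sources. So it has $3q+3$ more sinks than sources. An entry wall has the opposite imbalance.

**Lemma 9.** Consider an inner face between an exit wall with code $b$ and an entry wall with code $b'$. Its large angles can be perfectly matched inside the face, preserving upward planarity, if and only if $b\le b'$.

*Proof.* By (A3), the angles at $s$ and $t$ are small. Read the face starting just after $s$, along the exit wall. Define the *level* of a large angle as the sum of the preceding labels. The levels are $w(b)$, followed by the reverse of $w(b')$ with every entry decreased by one.

A matching edge creates four flat angles. By (A3), the labels strictly between its ends must sum to $-2$. Equivalently, its later end has level one less than its earlier end.

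Conversely, any noncrossing pairing with this property joins sinks to sources, by parity. Inserting its edges from the innermost outward preserves (A1)–(A3), since each insertion cuts off a segment with label sum zero.

In such a perfect pairing, the pairs within a wall correspond to the deletions of Lemma 8. The pairs between the walls are nested, and they require the remaining sequences to be equal. ∎

**The reduction.** Under ETH, deciding whether an $m$-vertex digraph of outdegree at most three has a Hamiltonian path between given distinct start and end vertices has no $2^{o(m)}$ algorithm. This follows from [12] and the textbook linear reduction from 3-SAT. Take two disjoint copies of an instance.

We assign codes $\mathrm{in}(j)$ and $\mathrm{out}(i)$ of length $q=O(\log m)$ such that
$$\mathrm{out}(i)\le\mathrm{in}(j)\quad\Longleftrightarrow\quad ij\text{ is an arc}.$$
Let $\mathrm{out}(i)$ be the coordinatewise AND of $\mathrm{in}(j)$ over the out-neighbours $j$ of $i$. Then all arcs satisfy the inequality. A uniformly random coordinate of the in-codes violates it for a given non-arc with probability at least $1/16$. By the method of conditional expectations, we can choose each coordinate to exclude at least $1/16$ of the remaining non-arcs. So $O(\log m)$ coordinates suffice.

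For each vertex $i$, build a gadget with entry code $\mathrm{in}(i)$ and exit code $\mathrm{out}(i)$. As exceptions, the entry walls of the two start vertices and the exit walls of the two end vertices are *blank*, meaning that they spell the empty word. Identify all source poles as $s$ and all sink poles as $t$.

The resulting digraph is biconnected and has $O(m\log m)$ vertices. Let $p$ be its number of switches, and put $k=(p-2)/2$. By Lemma 6, a completion with $k$ edges exists exactly when all but two switches can be matched.

Suppose the Hamiltonian path exists. Arrange the gadgets along it in the first copy and then in the second. The outer face and the face between the copies have blank walls. By Lemma 9, every switch other than $s,t$ can be matched.

Conversely, take an upward drawing with such a matching. The two unmatched switches are its lowest and highest vertices. So, before the matching is added, every inner face has all its large angles matched within it.

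Each inner face between gadgets therefore has imbalance zero. The total imbalance is zero, so this holds for the outer face too. Hence every face between gadgets has either two blank walls, or a coded exit wall and a coded entry wall.

The two blank faces cut the cyclic order of gadgets into two sequences, each running from a start vertex to an end vertex. By Lemma 9, every consecutive pair is an arc, except possibly one pair at the outer face.

One sequence is thus a directed path from start to end within one copy. The other begins and ends in the other copy and uses at most one non-arc, so it never visits the first copy. The first sequence is therefore a Hamiltonian path.

Finally, $k/\log k=O(m)$. A $2^{o(k/\log k)}n^{O(1)}$ algorithm would contradict ETH. ∎
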